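\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\SM}{\mathbf{S}M}
\newcommand{\eps}{\varepsilon}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\eo}{\mathfrak{e}_0}
\newcommand{\sff}{\mathrm{I\!I}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
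\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\allowdisplaybreaks

\title{The index of phase transitions across self-tangencies and junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the spectrum of phase transitions with prescribed mean curvature and bounded Morse index to the spectrum of their limit, in every dimension. Variations of the limit may move its singular set, and may move its sheets independently, also where they touch or coincide. The resulting index, which counts multiplicity, is at most the index of the phase transitions. On surfaces, each junction of density $\Theta$ contributes a further $\Theta-1$. The reverse inequality for index plus nullity fails at a self-tangency. As an application, we obtain a multiplicity-weighted index bound for geodesics realizing the $p$-widths of a surface.
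\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a closed Riemannian manifold, $n\ge2$. We study the equation
\begin{equation}\label{eq:pde}
\eps^2\Delta u=W'(u)+\eps\mfh,
\end{equation}
whose solutions are the critical points of
\[
E_{\eps,\mfh}[u]=\int_M\big(\tfrac\eps2|\nabla u|^2+\eps^{-1}W(u)+\mfh u\big).
\]
The potential $W\ge0$ is smooth and even, vanishes exactly at $\pm1$, and satisfies $W'<0$ on $(0,1)$, $W''(0)<0$, and $W''\ge\kappa>0$ on $[1-\beta,\infty)$ for some $\beta\in(0,1)$. Let $\lambda_1(u)\le\lambda_2(u)\le\cdots$ be the eigenvalues of $L=-\Delta+\eps^{-2}W''(u)$, and let $\ind(u)$, $\nul(u)$ be its index and nullity. We consider solutions $(u_i,\eps_i,\mfh_i)$ of \eqref{eq:pde}, with $\mfh_i$ smooth, such that
\begin{equation}\label{eq:assume}
\eps_i\to0,\qquad \mfh_i\to\mfh\text{ in }C^1(M),\qquad \sup_i\big(E_{\eps_i,\mfh_i}[u_i]+\ind(u_i)\big)<\infty.
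\end{equation}
Put $\eo=\int_{-1}^1\sqrt{2W}$ and $H=2\eo^{-1}\mfh$. By \cite{HT,T2,RT} (see \cite{Gua,BW} for manifolds), the following holds along a subsequence, which we fix. The varifolds of the level sets, with weights $\eo^{-1}\eps_i|\nabla u_i|^2$, converge to an integral varifold $V$, and $\eps_i^{-1}W(u_i)-\frac{\eps_i}2|\nabla u_i|^2\to0$ in $L^1$. The $u_i$ tend to $-1$ on a Caccioppoli set $\Omega$ and to $1$ on its complement, in $L^1$ and locally uniformly off $\spt\|V\|$. The density $\Theta(V,\cdot)$ is odd a.e.\ on $\partial^*\Omega$ and even a.e.\ elsewhere. Finally, $(V;\Omega)$ is a critical point of
\[
A_H[V;\Omega]=\|V\|(M)-\int_\Omega H.
\]

Here is what is known about the index of the limit.
\begin{itemize}
\item Mantoulidis \cite[Theorem 1(a)]{M} proved that $\ind(V;\Omega)\le\liminf_i\ind(u_i)$, extending work of Hiesmayr \cite{Hi} and Gaspar \cite{Ga} for $\mfh_i\equiv0$. This index counts ambient variations that vanish near the singular set, and it ignores multiplicity.
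\item If $\Theta(V,\cdot)=1$ at every point of $\spt\|V\|$ and $\mfh_i$ is bounded in $C^{3,\alpha}$, then the index plus nullity of $(V;\Omega)$ is at least that of $u_i$ for large $i$ \cite[Theorem 1(c)]{M}.
\item The singular set may have positive capacity. Sheets can touch along sets of dimension $n-2$ (see \cite{BW}), and junctions occur when $n=2$. The first open question in \cite[Section 7]{M} asks what can be said about the index when self-tangencies are not held fixed.
\item For $\mfh_i\equiv0$ and $3\le n\le7$, components of higher multiplicity are stable \cite{CM1,LLW}, so multiplicity does not affect the index.
\item For $n=2$ and $\mfh_i\equiv0$, Marx-Kuo, Sarnataro and Stryker \cite{MSS1,MSS2} treated limits that are unions of closed geodesics with double points. They bound the sum of the indices plus the number of double points, both without multiplicity.
\end{itemize}

In this paper we let the singular set move and we count multiplicity. Let $\cR$ be the open set where $V$ is locally a sum of ordered $C^2$ graphs. These \emph{sheets} may touch or coincide. They form a two-sided immersed hypersurface $\Sigma$, in which each sheet appears as often as it occurs in $V$. We define $\ind^*(V;\Omega)$ and eigenvalues $\lambda^*_\ell(V;\Omega)$ using all ambient vector fields on $M$ together with all compactly supported normal variations of the immersion $\Sigma$; see Section \ref{sec:var}. If $\cR=M$, these are the index and the eigenvalues of the Jacobi operator of $\Sigma$.

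When $n=2$, we will see that $M\setminus\cR$ is a finite set of \emph{junctions}, each of integer density at least $2$. Set
\[
N=\sum_{p\in M\setminus\cR}\big(\Theta(V,p)-1\big)\ \text{ if }n=2,\qquad N=0\ \text{ if }n\ge3.
\]

\begin{theo}\label{theo:main}
Let $n\ge2$.
\begin{enumerate}[label=(\alph*)]
\item Under \eqref{eq:assume},
\[
\ind^*(V;\Omega)+N\le\liminf_i\ind(u_i).
\]
\item Under \eqref{eq:assume}, $\limsup_i\lambda_{N+\ell}(u_i)\le\lambda^*_\ell(V;\Omega)$ for every $\ell\ge1$.
\item The reverse inequalities fail at self-tangencies. On a flat $n$-torus there is a sequence as in \eqref{eq:assume}, with $\mfh_i\to\mfh$ smoothly and $\nul(u_i)=1$ for all $i$, whose limit is a pair of tangent smooth hypersurfaces of multiplicity one with $\lambda_1^*(V;\Omega)>0$.
\end{enumerate}
\end{theo}

Nothing is assumed about the sign of $\mfh$, the multiplicity, or the size of $M\setminus\cR$. Thus the index question of \cite{M} has the following answer: the upper bound on the index of the limit survives self-tangencies, and the lower bound on its index plus nullity does not.

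The next statement concerns the $p$-widths $\omega_p$. In \cite[Question (2)]{MSS1} it is asked whether the index bound for min-max geodesics can be weighted by multiplicity, as it can in dimensions $3$ to $7$. Without the weights, \eqref{eq:width} is the main theorem of \cite{MSS2}.

\begin{coro}\label{coro:width}
On any closed surface, and for any $p\ge1$, there are distinct primitive closed geodesics $\sigma_j$ and positive integers $m_j$ with $\omega_p=\sum_jm_j\operatorname{length}(\sigma_j)$ and
\begin{equation}\label{eq:width}
\sum_{\sigma_j\text{ two-sided}}m_j\ind(\sigma_j)+\sum_{\sigma_j\text{ one-sided}}\frac{m_j}2\ind(\sigma_j)+\sum_v\binom{\ord(v)}2\le p.
\end{equation}
Here $v$ runs over the intersection points, and $\ord(v)$ is the number of distinct tangent lines at $v$.
\end{coro}

Equality holds on the positively curved spheres of \cite{MSS1}, where $\omega_p$ is attained only by $p$ copies of one geodesic.

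To prove Theorem \ref{theo:main} we must give different speeds to transition layers that converge to the same point. We do this without a sheeting theorem. Oppositely oriented layers are separated by an interpolation in the normal direction whose cost has a favorable sign. Equally oriented layers are separated by a smoothed count of the layers behind a given point. We do not claim that the weight $\Theta-1$ is optimal for $\Theta\ge3$, and the last sum in \eqref{eq:width} remains unweighted; see Section \ref{sec:open}.

\section{Variations of $A_H$, $E_{\eps,\mfh}$}\label{sec:var}

\subsection{The $A_H$ functional}
Precisely, $\cR$ is the set of points near which either $V=0$ or, in suitable smooth coordinates $(y,z)$,
\begin{equation}\label{eq:sheets}
V=\sum_{j=1}^m|D_j|,\qquad D_j=\{z=z_j(y)\},\qquad z_1\le\dots\le z_m,\quad z_j\in C^2.
\end{equation}
By the parity of the density, $\Omega$ consists of every other one of the $m+1$ (possibly empty) regions cut out by the $D_j$. We give $D_j$ the unit normal $\nu$ that points out of $\Omega$ in this pattern. Consecutive sheets are thus oppositely oriented, even where they coincide.

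Proposition \ref{prop:sheets} shows that each $D_j$ has mean curvature $\divg\nu=H$. So the sheets are locally $W^{3,q}$ for all $q<\infty$. By the strong maximum principle, two sheets that meet with equal normals agree nearby. The pairs $(x,\nu)$ therefore form a submanifold $\Sigma_0$ of the unit tangent bundle $\SM$, with a locally constant multiplicity $\theta$. We let $\Sigma$ be the disjoint union of $\theta$ copies of each component of $\Sigma_0$.

If three or more sheets pass through a point, they all agree near it. Such points form a smooth embedded minimal hypersurface $\Gamma_*$, which is open and closed in $\cR\cap\spt\|V\|$. Away from $\Gamma_*$ we have $\theta=1$.

For a smooth vector field $X$ on $M$ with flow $\Phi_t$, let $\delta^2A(X)$ be the second derivative at $t=0$ of $A_H[(\Phi_t)_\#V;\Phi_t\Omega]$. By the second variation formula and criticality,
\begin{align}\label{eq:d2A}
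\delta^2A(X)&=\int\Big[(\divg_VX)^2+\sum_a(\nabla_{\tau_a}X\cdot\nu)^2-\sum_{a,b}(\nabla_{\tau_a}X\cdot\tau_b)(\nabla_{\tau_b}X\cdot\tau_a)\notag\\
&\qquad\qquad-\sum_a\Rm(X,\tau_a,\tau_a,X)\Big]d\|V\|\notag\\
&\quad-\int_{\partial^*\Omega}\big[(X\cdot\nabla H+H\divg_VX)\,X\cdot\nu-H\,\nabla_{X^\top}X\cdot\nu\big],
\end{align}
where $(\tau_a)$ is an orthonormal basis of the tangent plane. On $\Sigma$ we have the Jacobi form
\[
Q_\Sigma(\phi,\phi')=\int_\Sigma\big[\nabla_\Sigma\phi\cdot\nabla_\Sigma\phi'-(|\sff|^2+\Ric(\nu,\nu)+\partial_\nu H)\phi\phi'\big].
\]
For any bilinear form we write a single argument for the associated quadratic form. A \emph{variation} is a pair $(X,\phi)$ with $X$ as above and $\phi\in C^1_c(\Sigma)$. It moves $\Sigma$ with normal speed $X\cdot\nu+\phi$, and the rest of $V$ by $X$. Accordingly,
\begin{align*}
\cQ(X,\phi)&=\delta^2A(X)+2Q_\Sigma(X\cdot\nu,\phi)+Q_\Sigma(\phi),\\
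\|(X,\phi)\|^2&=\int_{M\setminus\cR}(X\cdot\nu)^2\,d\|V\|+\int_\Sigma(X\cdot\nu+\phi)^2.
\end{align*}
We let $\ind^*(V;\Omega)$ be the supremum of the dimensions of spaces of variations on which $\cQ$ is negative definite. We let $\lambda^*_\ell(V;\Omega)$ be the infimum of the $\lambda$ for which $\cQ-\lambda\|\cdot\|^2$ is negative definite on some space of dimension $\ell$.

\begin{rema}
The variations of \cite{M} are among ours, so $\ind^*\ge\ind$. For a strict example, let $\Omega$ be the unit disk in $\RR^2/2\ZZ^2$, with $H=1$. Then $\Sigma$ is a circle that touches itself twice, and $\ind^*=1$. An ambient field has normal speed whose $\pi$-periodic part vanishes at all multiples of $\pi/2$, so $\delta^2A\ge0$ by Wirtinger's inequality. Hence no ambient variation sees the instability, whereas Theorem \ref{theo:main} shows that this disk is not a limit of stable phase transitions. Products with tori give examples for $n\ge3$.
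\end{rema}

Only tangential derivatives of $X$ enter $\cQ$. The normal derivative can be removed on any rectifiable varifold; for geodesics with double points, compare \cite{MSS1}.

\begin{lemm}\label{lemm:normal}
Given $X$, there are smooth $X_k\to X$ uniformly such that, in $L^2(\|V\|)$, the tangential derivatives of $X_k$ converge to those of $X$ and $\nabla_\nu X_k\to0$.
\end{lemm}

\begin{proof}
Consider the $L^2(\|V\|)$ limits of $\nabla Y_k$, where the $Y_k$ are smooth and tend to $0$ uniformly. They form a closed subspace. It is invariant under multiplication by smooth functions, hence by bounded Borel functions. If $\rho\in C^1(M)$ and $Y$ is smooth, mollifications of $k^{-1}\arctan(k\rho)Y$ show that it contains $\mathbf 1_{\{\rho=0\}}d\rho\otimes Y$. Since $\|V\|$ is carried by countably many $C^1$ hypersurfaces, it contains $\nu\otimes\nabla_\nu X$. Take $X_k=X-Y_k$ for a corresponding sequence.
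\end{proof}

\subsection{The $E_{\eps,\mfh}$ functional}\label{sec:var.E}
We usually write $u,\eps,\mfh$ for $u_i,\eps_i,\mfh_i$, while $H$ always refers to the limit. Constants are independent of $i$, and $i$ is large. Set
\[
\nu=\frac{\nabla u}{|\nabla u|},\quad\mu=\eps|\nabla u|^2,\quad\xi=\frac{W(u)}\eps-\frac\mu2,\quad e=\mu+\xi,\quad T=\mu(g-\nu\otimes\nu)+\xi g.
\]
We also regard $\mu$ as a measure. Equation \eqref{eq:pde} gives
\begin{equation}\label{eq:stress}
\divg T=-\mfh\nabla u,\qquad L\nabla u=-\Ric(\nabla u)-\eps^{-1}\nabla\mfh.
\end{equation}
Let $\vec V_u$ be the image of $\eo^{-1}\mu$ under $x\mapsto(x,\nu)\in\SM$. Passing to a subsequence, $\vec V_u\to\vec V$. Since the index is bounded, we may also assume that there is a finite set $S$ such that each point of $M\setminus S$ has a neighborhood in which $u_i$ is stable for all large $i$. A \emph{blow-up} is a subsequential $C^2_{\rm loc}$ limit $U$ of $u_i(\exp_{x_i}(\eps_i\,\cdot))$.

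The following facts are mostly standard (cf.\ \cite{HT}). They are derived in Appendix \ref{app}. Put $c_0=\frac13\min_{|t|\le1/2}\sqrt{2W(t)}$.

\begin{lemm}\label{lemm:basic}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item We have $|u|\le1+C\eps$, $\eps|\nabla u|+\eps^2|\nabla^2u|\le C$ and $\xi\ge-C$. The function $r^{1-n}\int_{B_r(x)}e+Cr$ is bounded and nondecreasing for small $r$.
\item We have $\int|\nabla u|\le C$ and $|\{|\nabla u|\ge1\}|\le C\eps|\log\eps|^n$. If $\mu(K_i)\to0$, then $\int_{K_i}|\nabla u|\to0$. If $\delta_i\to0$, then $\mu(\{|u|>1-\delta_i\})\to0$.
\item For $F\in C^0(\SM)$, the functions $t\mapsto\int_{\{u=t\}}F(x,\nu)\,d\cH^{n-1}$ converge in $L^1(-1,1)$ to $\int F\,d\vec V$, and $\int F(x,\nu)|\nabla u|\to2\int F\,d\vec V$.
\item Let $Z$ be a smooth unit vector field near a compact set $K$. There are $R,c>0$ such that every $x\in K$ with $|u(x)|\le\frac12$ and $\eps|\nabla u(x)|\le2c_0$ satisfies
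\[
\int_{B_{R\eps}(x)}\sqrt{1-(Z\cdot\nu)^2}\,|\nabla\nu|^2\,d\mu\ge c\eps^{n-3}.
\]
\end{enumerate}
\end{lemm}

In the situation of \eqref{eq:sheets}, $\vec V$ is the sum of the oriented sheets $(D_j,\nu)$. Indeed, both measures project to $V$, and by (iii) both assign $\int_{\partial^*\Omega}Y\cdot\nu$ to the function $Y(x)\cdot\nu$. This determines the multiplicity of each orientation.

Let $Q(v,v')=\eps\int(\nabla v\cdot\nabla v'+\eps^{-2}W''(u)vv')$ be the second variation of $E_{\eps,\mfh}$. Call $f$ \emph{admissible} if it is bounded and locally Lipschitz on $\{\nabla u\ne0\}$, and $\int|\nabla f|^2d\mu<\infty$. Then $f|\nabla u|$ is the $H^1$ limit of the Lipschitz functions $f(|\nabla u|-\delta)_+$. Put $q(f,f')=Q(f|\nabla u|,f'|\nabla u|)$. We have
\begin{align}
q(f,f')&=\int\big[\nabla f\cdot\nabla f'-(|\nabla\nu|^2+\Ric(\nu,\nu))ff'\big]d\mu-\int ff'\,\nabla\mfh\cdot\nabla u,\label{eq:SZ}\\
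q(X\cdot\nu,f)&=\int\big[\nabla_{\nabla f}X\cdot\nu-f\langle\nabla X,\nabla\nu\rangle-f\Ric(X,\nu)\big]d\mu-\int f\,(X\cdot\nabla\mfh)|\nabla u|.\label{eq:mixed}
\end{align}
The first is the identity of Sternberg--Zumbrun \cite{SZ} and Tonegawa \cite{T1}, and follows from \eqref{eq:stress}. For the second, multiply
\begin{equation}\label{eq:LX}
L(X\cdot\nabla u)=-2\langle\nabla X,\nabla^2u\rangle-\Delta X\cdot\nabla u-\Ric(X,\nabla u)-\eps^{-1}X\cdot\nabla\mfh
\end{equation}
by $\eps f|\nabla u|$ and integrate the term with $\Delta X$ by parts.

We also need the inner variation formula of \cite{Le,Ga,M}, for arbitrary smooth $X$:
\begin{equation}\label{eq:Le}
\eo^{-1}q(X\cdot\nu)\to\delta^2A(X)+\int(\nabla_\nu X\cdot\nu)^2\,d\|V\|.
\end{equation}
Here is a derivation under \eqref{eq:assume}. The quantity $q(X\cdot\nu)$ is the second derivative at $t=0$ of
\[
E_{\eps,\mfh}[u\circ\Phi_{-t}]=\int\big(\tfrac12(k_t^2+1)\mu+\xi\big)J_t+\int\mfh\,(u\circ\Phi_{-t}),
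\]
where $J_t$ is the Jacobian of $\Phi_t$ and $k_t=|(D\Phi_t)^{-T}\nu|$. The mass of $(\Phi_t)_\#V$ is $\int k_tJ_t\,d\|V\|$, and $\frac12(k_t-1)^2J_t$ has second derivative $(\nabla_\nu X\cdot\nu)^2$. The second derivative of the last integral is $-\int\divg(\mfh X)X\cdot\nabla u$. It tends to $-\eo\int_{\partial^*\Omega}\divg(HX)X\cdot\nu$, which is the second derivative of $-\eo\int_{\Phi_t\Omega}H$. This proves \eqref{eq:Le}.

\section{The sheets of the limit}\label{sec:sheets}

Before varying the sheets separately, we need to know that each of them is critical.

\begin{prop}\label{prop:sheets}
Each sheet in \eqref{eq:sheets} has mean curvature $H$. If $n=2$, then $M\setminus S\subset\cR$.
\end{prop}

The proof rests on the following estimate. Dividing $\nabla u$ by a positive solution of the linearized equation is a familiar device; see \cite{AC}.

\begin{lemm}\label{lemm:G}
Let $B\Subset B'$ be small balls, with $u$ stable in $B'$. There is $G\ge0$ with $\eps\int_BG^2\le C$ such that, on $B$,
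\[
|\nabla u||\nabla\nu|\le G,\qquad|\nabla^2u|\le G+C\eps^{-1}|\nabla u|,\qquad e\le C(\mu+\eps+\eps^3G^2).
\]
In particular, $\int_B|\nabla\nu|^2d\mu\le C$.
\end{lemm}

\begin{proof}
On an intermediate ball there is $w>0$ with $Lw=0$. Harnack's inequality and gradient estimates give $|\nabla\log w|\le C/\eps$ on a fixed neighborhood of $\bar B$. Put
\[
G_0=w|\nabla(\nabla u/w)|=|\nabla^2u-\nabla\log w\otimes\nabla u|.
\]
The first two inequalities hold with $G_0$. By \eqref{eq:stress},
\[
\divg\big(w^2\nabla(\nabla u/w)\big)=w\big(\Ric(\nabla u)+\eps^{-1}\nabla\mfh\big).
\]
Testing with $\zeta^2\nabla u/w$, for a cutoff $\zeta$, gives $\eps\int\zeta^2G_0^2\le C\int(\mu+|\nabla u|)\le C$.

Fix $R\geq1$ so that the first Dirichlet eigenvalue of $B_R\subset\RR^n$ is below $|W''(0)|/4$. Let $G_1(p)^2$ be the mean of $G_0^2$ on $B_{2R\eps}(p)$, and let $G=G_0+G_1$. Fix $p\in B$, normalize $w(p)=1$, and put $U(x)=u(\exp_p\eps x)$, rescaling $w$ likewise. By Poincar\'e's inequality there are constants $c_k$ with
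\[
\|\partial_kU-c_kw\|_{L^2(B_{2R})}\le C\eps^2(G_1(p)+1).
\]
These functions solve the rescaled linearized equation up to $O(\eps^2)$, so the same bound holds in $L^\infty(B_R)$. Evaluating at the origin bounds $c_k$. Hence
\[
\sup_{B_R}|\nabla U|\le C\delta,\qquad\delta:=\eps|\nabla u(p)|+\eps^2G_1(p)+\eps.
\]
Integrating the equation over $B_1$ gives $|W'(u(p))|\le C\delta$. If $\delta$ is small, then $u(p)$ is near $0$ or $\pm1$. In the first case $W''(U)\le\frac12W''(0)$ on $B_R$, contrary to stability. So $W(u(p))\le C\delta^2$. This bound is trivial when $\delta$ is not small, and it yields the third inequality.
\end{proof}

From now on, $b:\RR\to[0,1]$ is a smooth function with $b=0$ on $(-\infty,\frac12]$ and $b=1$ on $[\frac34,\infty)$. Similarly, $\eta:\RR\to[0,1]$ is smooth, with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$.

\begin{proof}[Proof of Proposition \ref{prop:sheets}]
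By continuity it suffices to work near a point outside $S$. The sheets through it are tangent there. Choose a ball $B$ as in Lemma \ref{lemm:G} and a smooth unit field $Z$ such that $s=Z\cdot\nu$ satisfies $|s|>\frac34$ on $\spt\vec V$ over $\bar B$. Put
\[
\chi=b(s)\,\eta(|\nabla u|/\varrho),\qquad\varrho=\eps^{-1/4}.
\]
On the support of $\nabla\chi$ we have $\eps\le\mu$ and $|\nabla\chi|\le C\eps^{-2}\varrho^{-1}$. Lemma \ref{lemm:G} gives, with all integrals taken in $B$,
\[
\int e|\nabla\chi|\le C\int_{\{|s|\le3/4\}}(1+|\nabla\nu|)\,d\mu+C\eps\varrho\int_{\{|\nabla u|\ge\varrho\}}\Big(G+\frac\varrho\eps\Big)+\frac{C\eps}\varrho\int G^2.
\]
The first term tends to zero by Cauchy--Schwarz, because $\mu(B\cap\{|s|\le\frac34\})\to0$. The second is at most $C\eps^{1/2}\varrho+C\varrho^2\eps|\log\eps|^n$, and the third is at most $C/\varrho$. Thus $\int_Be|\nabla\chi|\to0$.

Now test $\divg T=-\mfh\nabla u$ with $\chi Y$, where $Y$ is supported in $B$. Since $\mu(\{|\nabla u|\le2\varrho\})\to0$, Lemma \ref{lemm:basic}(ii),(iii) give
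\[
\sum_{j:\ s>0\text{ on }D_j}\ \int_{D_j}\big(\divg_{D_j}Y-H\,Y\cdot\nu\big)=0.
\]
Second derivatives of two graphs agree a.e.\ on their coincidence set. So each of these sheets has mean curvature $H$. Replacing $Z$ by $-Z$ treats the others. When $n=2$, the same argument applies if the $z_j$ are only $W^{2,2}$, and it then shows that they are $C^2$.

For the second claim we slice, as in \cite{T1}. Let $n=2$ and $p\notin S$. By Lemmas \ref{lemm:G} and \ref{lemm:basic}(iv), $\eps|\nabla u|>2c_0$ on $\{|u|\le\frac12\}$ in a ball $B$ about $p$. By the coarea formula and Lemma \ref{lemm:basic}(iii), there are regular values $t_i$ such that the curves $\{u=t_i\}$ converge to $V$ and have curvature bounded in $L^2$ in $B$. These curves are embedded, have bounded length, and are uniformly $C^{1,1/2}$. Near $p$ they therefore subconverge in $C^1$ to finitely many $W^{2,2}$ arcs that do not cross. The arcs through $p$ are tangent and ordered. By the previous paragraph they are $C^2$, so $p\in\cR$.
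\end{proof}

\section{Junctions on surfaces}\label{sec:junction}

In this section $n=2$. By Proposition \ref{prop:sheets}, the sheets over $M\setminus S$ solve the ODE for curves of curvature $H$, and they continue until they reach $S$. Since the mass is finite, near any $p\in\spt\|V\|$ the varifold consists of finitely many $C^2$ arcs issuing from $p$. Their number, with multiplicity, is even because the phases alternate. So it equals $2\Theta$, with $\Theta=\Theta(V,p)$ an integer. Their initial directions $\tau_1,\dots,\tau_{2\Theta}$ sum to zero.

Suppose that all $\tau_a$ lie on one line. Then there are $\Theta$ arcs on each side, and the $j$th arcs from the top have matching orientations. They join to a $C^2$ curve, so $p\in\cR$. Hence at a junction the $\tau_a$ are not collinear. Since they sum to zero, $\Theta\ge2$, each direction occurs at most $\Theta-1$ times, and consecutive directions make angles less than $\pi$.

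\begin{prop}\label{prop:junction}
Let $p$ be a junction of density $\Theta$. Along a subsequence, there are finitely many sequences $x_i^k\to p$, with $\dist(x_i^k,x_i^l)/\eps_i\to\infty$ for $k\ne l$, whose blow-ups satisfy $\sum_k\ind(U^k)\ge\Theta-1$.
\end{prop}

We use the following known result. If $U:\RR^2\to[-1,1]$ solves $\Delta U=W'(U)$, has finite index, and
\[
k=\lim_{R\to\infty}\frac1{2\eo R}\int_{B_R}\big(\tfrac12|\nabla U|^2+W(U)\big)\in(0,\infty),
\]
then $k$ is an integer and $U$ is a $2k$-ended solution \cite{Wa,WW,M3}. By \cite{M2}, it satisfies
\begin{equation}\label{eq:entire}
\ind(U)\ge k-1.
\end{equation}
The next lemma, a local form of the Hamiltonian identity of \cite{Gui}, prevents a junction from flattening out across scales.

\begin{lemm}\label{lemm:flux}
Let $x_i\to p\in\spt\|V\|$ and $r_i\to0$. Let $z$ be a smooth function with $|\nabla z(p)|=1$. For every $R>0$,
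\[
\limsup_i\frac1{r_i}\int_{B_{Rr_i}(x_i)}\sech^2\Big(\frac{z-z(x_i)}{r_i}\Big)\,T(\nabla z,\nabla z)\le\eo\sum_{a=1}^{2\Theta}|\tau_a\cdot\nabla z(p)|.
\]
\end{lemm}

\begin{proof}
Test $\divg T=-\mfh\nabla u$ with $\zeta\tanh((z-z(x_i))/r_i)\nabla z$, where $\zeta=(1-\dist(\cdot,p)/\rho)_+$. Differentiating $\tanh$ produces $\zeta$ times the integrand above. Since $T(\nabla z,\nabla z)\ge-C$, we may discard its integral outside $B_{Rr_i}(x_i)$ at a cost of $C\rho$. As $i\to\infty$, the terms with $\nabla^2z$ and $\mfh$ contribute at most $C\rho$. The term with $\nabla\zeta$ contributes at most $\eo\int|\tau\cdot\nabla\zeta||\tau\cdot\nabla z|\,d\|V\|$, where $\tau$ is the unit tangent. Let $\rho\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:junction}]
The bounds of Lemma \ref{lemm:basic}(i) pass to the rescaled data $(r_i^{-2}g,\eps_i/r_i,r_i\mfh_i)$ when $\eps_i\ll r_i\ll1$. The compactness theory and all the other arguments so far are local and uniform in the metric, so they apply to these rescalings too. We argue by induction on $\Theta$, simultaneously for the sequence and its rescalings.

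Fix $\rho>0$ so that $V$ has density at most $\Theta-1$ on $\bar B_\rho(p)\setminus\{p\}$. Let $r_i$ be the least radius for which some $x_i\in\bar B_\rho(p)$ satisfies
\[
\frac1{2\eo r_i}\int_{B_{r_i}(x_i)}e\ge\Theta-\frac12.
\]
Then $r_i\to0$, and $r_i\ge c\eps_i$ because $e\le C/\eps$. By monotonicity, $x_i\to p$. Also, any limit of the rescalings by $r_i$ about $x_i$ has density at infinity in $[\Theta-\frac12,\Theta]$. If $r_i/\eps_i$ is bounded along a subsequence, we conclude by \eqref{eq:entire}.

Otherwise, the limit is a stationary network $V'$ in $\RR^2$ with finitely many straight edges. With multiplicity it has an even number of ends, hence exactly $2\Theta$. By the minimality of $r_i$, its junctions have density at most $\Theta-1$.

The network does not consist of parallel lines. If it did, we would apply Lemma \ref{lemm:flux} with $\nabla z(p)$ along these lines and let $R\to\infty$. This gives $2\Theta\le\sum_a|\tau_a\cdot\nabla z(p)|$, which is impossible at a junction. So $V'$ has $v\ge1$ junctions. (In particular, this case does not occur for $\Theta=2$.)

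Moreover, $V'$ is connected. Indeed, its faces are convex, with angles less than $\pi$ at junctions. If it were disconnected, some face would be a strip bounded by two lines without junctions. The adjacent faces would be strips or half-planes, and so on, and $V'$ would consist of parallel lines.

Thus $V'$ has at least $v-1$ bounded edges. Summing degrees over its junctions $p'$ gives $\sum2\Theta(V',p')\ge2\Theta+2(v-1)$, that is,
\[
\sum_{p'}\big(\Theta(V',p')-1\big)\ge\Theta-1.
\]
Apply the induction hypothesis at each $p'$.
\end{proof}

\section{Separating coincident sheets}\label{sec:separate}

We return to $n\ge2$. Let $D\Subset\Gamma_*$ be a smooth open subset, with $\bar D\cap S=\emptyset$ if $n\ge3$. Let $\cU=D\times(-\delta,\delta)$ be a thin tube with Fermi coordinates $(y,z)$, and put
\[
s=\partial_z\cdot\nu,\qquad\cU^\pm=\cU\cap\{\nabla u\ne0,\ \pm s>-\tfrac34\}.
\]
The \emph{sign} of a sheet is the sign of $s$ on it. Locally there are $\theta^+$ positive and $\theta^-$ negative sheets over $D$. If $\Gamma_*$ is one-sided, we work on its two-sided cover. The construction below commutes with reversing $z$.

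\begin{prop}\label{prop:separate}
For each sheet $\sigma$ over $D$, of sign $\pm$, there are a function $\chi_\sigma:\cU^\pm\to[0,1]$ and a set $K_\sigma\subset\{\pm s>\frac34\}$, depending on $i$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\chi_\sigma$ is locally Lipschitz and $\int_{\cU^\pm}|\nabla\chi_\sigma|^2d\mu\to0$.
\item $\chi_\sigma=1$ on $K_\sigma$, and $\chi_\sigma=0$ on $K_{\sigma'}$ for every other sheet $\sigma'$ of the same sign.
\item The restrictions to $K_\sigma$ of $\eo^{-1}\mu$ and of $\frac12|\nabla u|$ both converge to the area measure of $D$, and $\mu(\cU\setminus\bigcup_\sigma K_\sigma)\to0$.
\end{enumerate}
\end{prop}

\begin{rema}
For stable solutions with $\mfh\equiv0$ and $n\le10$, the sheeting theorem of \cite{LLW} gives more. Strong compactness of vertical energy integrals, as in Step 1, also plays a role there.
\end{rema}

\begin{proof}
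\emph{Step 1: most vertical segments cross the expected layers.} Let $\zeta(z)$ be a cutoff equal to $1$ on $[-\delta,\delta]$ and supported in a slightly larger interval. Put
\[
\vartheta^\pm(y)=\eo^{-1}\int F^\pm\,dz,\qquad F^\pm=\zeta^2b(\pm2s)^2\mu.
\]
Where $|s|\ge\frac14$, the ratio $\rho_a=\partial_{y_a}u/\partial_zu$ is a smooth function of $(x,\nu)$. The field $Y_a=\partial_{y_a}-\rho_a\partial_z$ is tangent to the level sets, so $Y_a\mu=2\mu\,Y_a\cdot\nabla_\nu\nu$. Hence
\[
\eo|\partial_{y_a}\vartheta^\pm|=\Big|\int(Y_aF^\pm-F^\pm\partial_z\rho_a)\,dz\Big|\le C\sqrt{\vartheta^\pm}\Big(\int(1+|\nabla\nu|^2)\mu\,dz\Big)^{1/2}.
\]
By Lemma \ref{lemm:G}, $\sqrt{\vartheta^\pm}$ is bounded in $H^1$ away from $S$. Since $\vartheta^\pm\to\theta^\pm$ as measures and points carry no mass, Rellich's theorem gives $\vartheta^\pm\to\theta^\pm$ in $L^1(D)$. As $\mu(\cU\cap\{|s|\le\frac12\})\to0$, the full vertical integrals $\int\mu\,dz$ also converge in $L^1(D)$.

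For $y$ outside a set of measure $o(1)$, we have $\int(|\xi|+(1-s^2)\mu)\,dz=o(1)$. The functions $\eps\xi$ and $\eps(1-s^2)\mu$ are $C/\eps$-Lipschitz, so they tend to zero uniformly on these segments. Choose $\delta_i\to0$ slowly. Then, on these segments,
\[
|s|=1-o(1),\qquad\eps|\partial_zu|=(1+o(1))\sqrt{2W(u)}\qquad\text{wherever }|u|\le1-\delta_i.
\]
Thus $\{|u|\le1-\delta_i\}$ meets each such segment in monotone transitions of alternating direction. On each transition, $\int\mu\,dz=\eo+o(1)$ and $\int|\nabla u|\,dz=2+o(1)$.

Using Lemma \ref{lemm:basic}(ii), discard a further set of $y$ of measure $o(1)$, so that the rest of each segment carries energy $o(1)$ and $\vartheta^\pm(y)=\theta^\pm+o(1)$. Each remaining segment has exactly $\theta^+$ increasing and $\theta^-$ decreasing transitions. Match them in order with the sheets, and let $K_\sigma$ be the union of the transitions matched with $\sigma$. The discarded segments carry energy $o(1)$, by the $L^1$ convergence. This proves (iii).

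\emph{Step 2: counting layers.} Let $\Gamma=\{u=t_i\}\cap\cU$, for a regular value $t_i\in(-\frac12,\frac12)$ to be chosen. Put
\[
\gamma^\pm=b(\pm s)\,\eta(\eps|\nabla u|/c_0),\qquad\ell(y,z)=\sum_{(y,z')\in\Gamma,\ z'<z}\gamma^-(y,z')^2.
\]
On the support of $\gamma^-$, the hypersurface $\Gamma$ is locally a graph of bounded slope. This part of $\Gamma$ misses $\{s>0\}$. Hence $\ell$ is smooth on $\{s>0\}$, and by Cauchy--Schwarz
\begin{equation}\label{eq:count}
|\nabla\ell|^2\le C\,\ell\sum_{(y,z')\in\Gamma}|\nabla\gamma^-|^2(y,z').
\end{equation}
For a positive sheet $\sigma$, let $j_\sigma$ be the number of negative sheets below it. These integers are distinct, and $\ell=j_\sigma$ on $K_\sigma$. Put $\chi^0_\sigma=(1-|\ell-j_\sigma|)_+$. Negative sheets are treated by reversing $z$.

Suppose $n=2$. Apply Lemma \ref{lemm:flux} at any $p\in\bar D$, with $r_i=\eps_i$. Its right side is zero. Since $T(\partial_z,\partial_z)=(1-s^2)\mu+\xi$ and $\xi\ge-C$, every blow-up satisfies $\partial_yU=0$ and $|\nabla U|^2=2W(U)$. So $|s|>\frac34$ and $\eps|\nabla u|>2c_0$ on all of $\Gamma$. Then $\ell$ is locally constant on $\cU^+$, and we take $\chi_\sigma=\chi_\sigma^0$. From now on, $n\ge3$.

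\emph{Step 3: curvature does not concentrate where $\nu$ is tilted.} Let $Y$ be a smooth field with $Y\cdot\partial_z=0$, supported in a small ball about a point of $\bar D$ in which $u$ is stable. Its flow preserves $(V;\Omega)$, and $\nabla_{\partial_z}Y\cdot\partial_z=0$. By \eqref{eq:Le},
\[
q(|Y\cdot\nu|)=q(Y\cdot\nu)\to0.
\]
Let $\zeta$ now be a cutoff in the ball, equal to $1$ on $\spt Y$. By \eqref{eq:SZ}, $q(\zeta)\le C$. The form $q$ is nonnegative in the ball, so Cauchy--Schwarz gives $q(|Y\cdot\nu|,\zeta)\to0$. On the other hand, \eqref{eq:SZ} and Lemma \ref{lemm:basic}(iii) show that this quantity is $-\int|Y\cdot\nu||\nabla\nu|^2d\mu+o(1)$. Using finitely many such $Y$, and taking $\delta$ small, we get
\begin{equation}\label{eq:tilt}
\int\sqrt{1-s^2}\,|\nabla\nu|^2\,d\mu\to0\quad\text{on a neighborhood of }\bar\cU.
\end{equation}

It follows that $\int_\cU|\nabla(b(\pm s))|^2d\mu\to0$. By \eqref{eq:tilt}, Lemma \ref{lemm:basic}(iv) and Fubini's theorem, the set $\cU\cap\{|u|\le\frac12,\ \eps|\nabla u|\le2c_0\}$ has volume $o(\eps^3)$. On it, $|\nabla\gamma^\pm|^2|\nabla u|\le C\eps^{-3}$. Elsewhere in $\{|u|\le\frac12\}$ we have $\gamma^\pm=b(\pm s)$ and $|\nabla u|\le C\mu$. By the coarea formula, we can therefore choose $t_i$ so that
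\begin{equation}\label{eq:level}
\int_\Gamma\big(|\nabla\gamma^+|^2+|\nabla\gamma^-|^2\big)\,d\cH^{n-1}\to0.
\end{equation}

\emph{Step 4: the cutoff.} For $R>1$, let $k_R(t)$ equal $1$ for $t\le R$, equal $0$ for $t\ge R^2$, and be affine in $\log t$ in between. For a positive sheet, put
\[
\chi_\sigma=b(s)\,k_R(\vartheta^+(y))\,\chi^0_\sigma.
\]
We have $\int_{-\delta}^\delta b(s)^2\mu\,dz\le\eo\vartheta^+$, and $\ell\le C$ on the support of $\chi_\sigma^0$. With \eqref{eq:count} this gives
\[
\int_\cU|\nabla\chi_\sigma|^2d\mu\le3\int_\cU|\nabla(b(s))|^2d\mu+\frac C{\log^2R}\int_D\big|\nabla\sqrt{\vartheta^+}\big|^2+CR^2\int_\Gamma|\nabla\gamma^-|^2.
\]
By Step 1 and \eqref{eq:level}, the right side tends to zero if $R=R_i\to\infty$ slowly. This proves (i). The first two factors of $\chi_\sigma$ equal $1$ on the sets $K_{\sigma'}$ of positive sign, which gives (ii).
\end{proof}

\section{Upper bounds for eigenvalues of $\delta^2E_{\eps,\mfh}$ as $\eps\to0$}\label{sec:upper}

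\begin{theo}\label{theo:upper}
Fix a finite-dimensional space of variations $(X,\phi)$. If $n\ge3$, assume that the $\phi$ vanish near the points lying over $S$. There are admissible functions $f$, depending on $i$, linear in $\phi$, and supported in a fixed compact subset of $\cR$, such that
\begin{align}
\eo^{-1}\int(X\cdot\nu+f)^2\,d\mu&=\|(X,\phi)\|^2+o(1),\label{eq:norm}\\
\eo^{-1}q(X\cdot\nu+f)&\le\cQ(X,\phi)+\int(\nabla_\nu X\cdot\nu)^2\,d\|V\|+o(1),\label{eq:upper}
\end{align}
uniformly on bounded subsets of the space.
\end{theo}

\begin{proof}
The tangent planes of $V$ are continuous in $\cR$. So on a neighborhood $\cO\subset\cR$ of $\cR\cap\spt\|V\|$ there is a smooth unit field $Z$, defined up to sign, with $|Z\cdot\nu|>\frac34$ on $\Sigma$ and $Z=\pm\partial_z$ near $\Gamma_*$. We assume that the sign can be chosen globally. Otherwise we compute on the double cover where it can; the function $f$ below does not depend on the sign, so it descends to $M$.

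Put $s=Z\cdot\nu$. The parts of $\Sigma_0$ where $s>0$ and where $s<0$ each project to a properly embedded hypersurface of $\cO$. Only finitely many components $\sigma$ of $\Sigma$ meet the supports of the $\phi$. Near such a $\sigma$, let $d_\sigma$ be the signed distance and $\Pi_\sigma$ the nearest point projection. Define
\[
a_\sigma=\zeta(d_\sigma)\,\frac{\phi\circ\Pi_\sigma}{Z\cdot\nabla d_\sigma}\in C^1_c(\cO),\qquad a^\pm=\sum_{\sigma\text{ of sign }\pm}\chi_\sigma a_\sigma.
\]
If $\sigma$ lies over $\Gamma_*$, then $\chi_\sigma$ comes from Proposition \ref{prop:separate}, with $D$ containing the relevant supports. Otherwise $\chi_\sigma=1$. The cutoff $\zeta$ equals $1$ near $0$. It is so narrow that $a_\sigma$ vanishes near the other components of $\Sigma_0$ of the same sign, and is supported in $\cU$ when $\sigma$ lies over $\Gamma_*$.

Split $s=\psi^++\psi^-$, where
\[
\psi^+=\begin{cases}s,&s\ge\frac12,\\ \frac s2+\frac14,&|s|\le\frac12,\\ 0,&s\le-\frac12,\end{cases}
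\]
and put
\[
f_k=(a^+)^k\psi^++(a^-)^k\psi^-\quad(k=1,2),\qquad f=f_1.
\]
These functions are admissible. Let $\cF$ be the part of $\{|s|\le\frac12\}$ in a fixed compact subset of $\cO$ containing all supports. By Lemma \ref{lemm:basic}(ii) and Proposition \ref{prop:separate}(i),
\begin{equation}\label{eq:flip}
\int_\cF\big(1+|\nabla a^+|^2+|\nabla a^-|^2\big)\,d\mu+\int_\cF|\nabla u|\to0.
\end{equation}
Let $P(x,\nu,a,\nabla a)$ be a polynomial in $(a,\nabla a)$ with continuous coefficients, no constant term, and degree at most two in $\nabla a$. Proposition \ref{prop:separate} and $\vec V_u\to\vec V$ give
\begin{equation}\label{eq:conv}
\eo^{-1}\int_{\{\pm s>1/2\}}P(x,\nu,a^\pm,\nabla a^\pm)\,d\mu\to\sum_{\sigma\text{ of sign }\pm}\int_\sigma P(x,\nu,a_\sigma,\nabla a_\sigma).
\end{equation}
The same holds with $\frac12|\nabla u|$ in place of $\eo^{-1}\mu$ if $P$ does not involve $\nabla a$. This proves \eqref{eq:norm}.

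\emph{The interpolation has a favorable sign.} On $\cF$ write $a^\pm=\alpha\pm\omega$. Then $f=\alpha s+\frac\omega2$ and $f_2=(\alpha^2+\omega^2)s+\alpha\omega$, so
\begin{align*}
f^2-sf_2&=\omega^2\big(\tfrac14-s^2\big),\\
|\nabla f|^2-\nabla s\cdot\nabla f_2&=-\omega^2|\nabla s|^2-\omega\nabla s\cdot(\nabla\alpha+2s\nabla\omega)+\big|s\nabla\alpha+\tfrac12\nabla\omega\big|^2.
\end{align*}
On $\{\pm s>\frac12\}$, the two left sides equal $0$ and $s^2|\nabla a^\pm|^2$. Set
\[
\cD=\int_\cF\omega^2\big(|\nabla s|^2+(\tfrac14-s^2)|\nabla\nu|^2\big)\,d\mu\ge0.
\]
We will not need a bound for $\cD$. By \eqref{eq:SZ}, \eqref{eq:flip}, \eqref{eq:conv} and Young's inequality,
\begin{equation}\label{eq:sign}
q(f)\le q(Z\cdot\nu,f_2)+\eo\sum_\sigma\int_\sigma s^2|\nabla a_\sigma|^2-\tfrac12\cD+o(1).
\end{equation}

\emph{The mixed terms.} In integrals over $\sigma$, we extend $\nu$ as $\nabla d_\sigma$, and we put
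\[
\hat Q_\sigma(v,v')=Q_\sigma(v,v')+\int_\sigma\partial_\nu v\,\partial_\nu v'.
\]
We claim that, for every smooth field $Y$ and $k=1,2$,
\begin{equation}\label{eq:claim}
q(Y\cdot\nu,f_k)=\eo\sum_\sigma\hat Q_\sigma(Y\cdot\nu,a_\sigma^ks)+o(1)\big(1+\cD^{1/2}\big).
\end{equation}
Put $c^\pm=(a^\pm)^k$ and write $f_k=cs+r$. Here $c=c^\pm$ and $r=0$ on $\{\pm s\ge\frac12\}$, while on $\cF$
\[
c=\tfrac12(c^++c^-)+(c^+-c^-)s,\qquad r=(c^+-c^-)\big(\tfrac14-s^2\big).
\]
Both $c$ and $r$ are admissible, and $|c^+-c^-|\le C|\omega|$. By \eqref{eq:mixed}, \eqref{eq:flip} and Cauchy--Schwarz,
\begin{equation}\label{eq:errors}
|q(Y\cdot\nu,r)|+\int_\cF|\nabla c|\,d\mu=o(1)\big(1+\cD^{1/2}\big).
\end{equation}

In \eqref{eq:mixed} for $q(Y\cdot\nu,cs)$, derivatives of $\nu$ occur only in the combination
\[
c\,\nabla^mY^j\,Z^l(\nu_j\nabla_m\nu_l-\nu_l\nabla_m\nu_j).
\]
By the symmetry of the Hessian,
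\[
\mu(\nu_j\nabla_m\nu_l-\nu_l\nabla_m\nu_j)=\nabla_l(\mu\nu_j\nu_m)-\nabla_j(\mu\nu_l\nu_m).
\]
Integrating by parts, we get
\begin{equation}\label{eq:null}
\int\big[\nabla_{\nabla(cs)}Y\cdot\nu-cs\langle\nabla Y,\nabla\nu\rangle-cs\Ric(Y,\nu)\big]d\mu=\int\big[P_1(x,\nu)\cdot\nabla c+P_0(x,\nu)c\big]d\mu,
\end{equation}
where $P_0,P_1$ are smooth and depend only on $Y$, $Z$ and $g$. This identity does not use \eqref{eq:pde}. Apply it to increasing functions of $d_\sigma$ whose energy concentrates on $\sigma$. We find that it also holds with $\mu$ replaced by the area measure of $\sigma$, and with $c=a_\sigma^k$.

Now use \eqref{eq:conv} and \eqref{eq:errors} on the right side of \eqref{eq:null}, and then use \eqref{eq:null} backwards on each $\sigma$. Up to the error allowed in \eqref{eq:claim}, $\eo^{-1}q(Y\cdot\nu,f_k)$ equals
\[
\sum_\sigma\int_\sigma\big[\nabla_{\nabla v}Y\cdot\nu-v\langle\nabla Y,\nabla\nu\rangle-v\Ric(Y,\nu)-v\,Y\cdot\nabla H\big],\qquad v=a_\sigma^ks.
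\]
Splitting $Y$ into normal and tangential parts, the integral over $\sigma$ is $\hat Q_\sigma(Y\cdot\nu,v)$ plus
\[
\int_\sigma\big[-\divg_\sigma(v\,\sff Y^\top)+v\,\big(\divg_\sigma\sff-dH-\Ric(\nu,\cdot)\big)(Y^\top)\big].
\]
This vanishes by the Codazzi equation and Proposition \ref{prop:sheets}, which proves \eqref{eq:claim}.

\emph{Conclusion.} On $\sigma$ we have $a_\sigma s=\phi$ and $\partial_\nu(a_\sigma s)=0$. Hence
\[
\hat Q_\sigma(X\cdot\nu,a_\sigma s)=Q_\sigma(X\cdot\nu,\phi),\qquad\hat Q_\sigma(s,a_\sigma^2s)+\int_\sigma s^2|\nabla a_\sigma|^2=\hat Q_\sigma(a_\sigma s)=Q_\sigma(\phi).
\]
Expand $q(X\cdot\nu+f)$. Use \eqref{eq:Le}, \eqref{eq:sign}, and \eqref{eq:claim} with $(Y,k)=(X,1)$ and $(Z,2)$. Since $o(1)\cD^{1/2}-\frac12\cD\le o(1)$, we obtain \eqref{eq:upper}. All error estimates above are uniform for $(X,\phi)$ in a bounded subset of the given space.
\end{proof}

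\section{Failure of the lower bound at a self-tangency}\label{sec:example}

\begin{prop}\label{prop:example}
On $M=\RR^2/20\ZZ^2$ there are stable critical points $u_i$ with $\lambda_1(u_i)=0$ that satisfy \eqref{eq:assume}, with $\mfh_i\to\mfh$ smoothly. Their limit consists of two tangent circles of multiplicity one, each with positive definite Jacobi form.
\end{prop}

\begin{proof}
For $t\in[-\frac1{20},1]$, consider the unit circles centered at $(\pm(1+t),0)$, with outward normals. Let $\vec C_t$ be the associated measure on $\SM$, and let $r_t$ be the distance to the nearer center. Put
\[
H_t=1-\Lambda\chi(x_1)\omega(r_t).
\]
Here $\chi\geq0$ is smooth, vanishes for $|x_1|\le\frac1{20}$ and equals $1$ for $|x_1|\ge\frac1{10}$. The function $\omega\in C_c^\infty(\frac12,\frac32)$ satisfies $\omega(1)=0$ and $\omega'(1)=1$. Both circles have curvature $H_t$, and their Jacobi operator is $-\partial^2-1+\Lambda\chi$. Since $\chi=1$ outside an arc of length less than $2<\pi$, this operator is positive for large $\Lambda$, uniformly in $t$.

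Let $\Omega_1$ be the union of the two disks at $t=1$. Choose a smooth field $Y$ with $|Y|\le1$ that equals $\nu$ on $\partial\Omega_1$. Choose a smooth $\rho$, negative in $\Omega_1$ and positive off $\bar\Omega_1$, with $\partial_\nu\rho=1$. Put $H_2=\divg Y-\Lambda\rho$. By the divergence theorem, $\Omega_1$ is the unique minimizer of $A_{H_2}$, and it is strictly stable for large $\Lambda$. For $t\in[1,2]$, interpolate linearly between $H_1$ and $H_2$, and keep $\vec C_t=\vec C_1$. Let $\mfh_t=\eo H_t/2$.

Let $d$ be the bounded Lipschitz distance between measures on $\SM$. We claim that there is $\delta>0$ with the following property: if $\vec V$ is a limit of stable critical points with bounded energy and parameters tending to $t$, and $d(\vec V,\vec C_t)\le\delta$, then $\vec V=\vec C_t$ and $t\ge0$.

Indeed, here $S=\emptyset$. By Proposition \ref{prop:sheets}, $\cR=M$, and $\vec V$ is a finite sum of closed orbits of the flow on $\SM$ that generates curves of curvature $H_t$. For small $\delta$, these orbits lie in thin tubes around the two lifted circles, which are disjoint in $\SM$. Comparing masses, each tube contains one orbit, winding once and of multiplicity one. The circles are nondegenerate, so the return map has a unique nearby fixed point. This is uniform in $t$, and gives $\vec V=\vec C_t$. For $t<0$ the circles cross, which contradicts $\cR=M$. The claim follows.

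For small $\eps$, consider the $t$ for which $E_{\eps,\mfh_t}$ has a stable critical point $u$ with
\begin{equation}\label{eq:close}
d(\vec V_u,\vec C_t)+\int|\xi|\le\delta.
\end{equation}
This set is closed, by elliptic estimates. It contains $t=2$, because minimizers converge to $\Omega_1$ with convergence of energies \cite{Mo}. Let $t_\eps$ be its least element, and $u_\eps$ a corresponding solution. By the claim, $\liminf_{\eps\to0}t_\eps\ge0$ and the left side of \eqref{eq:close} tends to zero. If $\lambda_1(u_\eps)>0$, the implicit function theorem would let us decrease $t$ while keeping stability and \eqref{eq:close}. Hence $\lambda_1(u_\eps)=0$ for small $\eps$.

Finally, suppose $t_\eps\to t>0$ along a sequence. The limit is then embedded, of multiplicity one and strictly stable, and $\lambda_1(u_\eps)=0$ contradicts \cite[Theorem 1(c)]{M}. Thus $t_\eps\to0$.
\end{proof}

\section{Proofs of Theorem \ref{theo:main} and Corollary \ref{coro:width}}

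\begin{proof}[Proof of (a) and (b)]
Suppose that $\cQ-\lambda\|\cdot\|^2$ is negative definite on a space of dimension $\ell\ge0$. We show that $L$ has at least $N+\ell$ eigenvalues below $\lambda$ for large $i$. This gives (b), and (a) is the case $\lambda=0$. It suffices to prove it along a subsequence of any given subsequence.

If $n\ge3$, points have zero capacity in $\Sigma$. After perturbing a basis, we may then assume that the $\phi$ vanish near the points over $S$. By \eqref{eq:d2A} and Lemma \ref{lemm:normal}, a further perturbation makes
\[
\cQ(X,\phi)+\int(\nabla_\nu X\cdot\nu)^2\,d\|V\|-\lambda\|(X,\phi)\|^2
\]
negative definite. By Theorem \ref{theo:upper}, the functions $X\cdot\nabla u+f|\nabla u|$ form an $\ell$-dimensional space on which $Q(v)-\lambda\eps\int v^2$ is negative definite, uniformly for large $i$. This finishes the proof when $n\ge3$.

If $n=2$, apply Proposition \ref{prop:junction} at every junction. Choose spaces of functions $\varphi\in C_c^\infty(\RR^2)$, of total dimension $N$, on which the second variations of the blow-ups $U^k$ are negative definite. Transplant them as
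\[
\varphi_i=\eps^{-1/2}\varphi\big(\eps^{-1}\exp_{x_i^k}^{-1}(\cdot)\big).
\]
Then $Q(\varphi_i)\to\int(|\nabla\varphi|^2+W''(U^k)\varphi^2)$ and $\eps\int\varphi_i^2=O(\eps^2)$. The supports belonging to different blow-ups are disjoint from each other and from $\spt f$. By \eqref{eq:LX}, $|L(X\cdot\nabla u)|\le C\eps^{-2}$, so $Q(X\cdot\nabla u,\varphi_i)=O(\eps^{1/2})$. The $\varphi_i$ therefore add $N$ dimensions to the negative space.
\end{proof}

\begin{proof}[Proof of (c)]
For $n=2$ this is Proposition \ref{prop:example}, since first eigenvalues are simple. For $n\ge3$, take the product with a flat torus, which changes neither $\lambda_1(u_i)$ nor $\lambda_1^*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:width}]
Take $W(t)=(1+\cos\pi t)/\pi^2$ on $[-1,1]$, extended so as to satisfy our assumptions. By \cite{GG,Dey}, there are solutions with $\mfh_i\equiv0$ and index at most $p$ whose limit has mass $\omega_p$. By \cite[Theorem 3.1]{CM2}, this limit is a sum of closed geodesics. By \cite{MSS1}, there are metrics $g_k\to g$ in which every finite union of closed geodesics has at most two distinct tangent lines at each point. Let $V_k$ be the limit varifold for $g_k$. Along a subsequence, its geodesics converge to covers of distinct primitive $g$-geodesics $\sigma_j$. So $V_k\to\sum m_j|\sigma_j|$, and this varifold has mass $\omega_p$ because the widths are continuous in the metric \cite[Lemma 2.1]{IMN}.

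The geodesics that converge to covers of $\sigma_j$ form a small $m_j$-valued section of its normal bundle. Sorting the values splits this section into closed piecewise smooth curves. If $\sigma_j$ is two-sided, we get $m_j$ graphs over $\sigma_j$. If it is one-sided, we get $\lceil m_j/2\rceil$ graphs, each over $\sigma_j$ or its double cover. Transplant the negative variations of $\sigma_j$ to each curve separately. Let $I$ be the sum of the first two terms of \eqref{eq:width}. For large $k$, we obtain a space of normal fields on the sheets of $V_k$, of dimension at least $I$, on which $Q_\Sigma$ is negative definite.

A junction of $V_k$ of density $\Theta$ has two branches, and $\Theta$ sorted strands pass through it. There are two kinds of junction.
\begin{enumerate}
\item The branches are values of one section that cross over one parameter value. Here we require the $\Theta$ normal speeds to agree, with consistent local orientations. This imposes $\Theta-1$ conditions.
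\item Otherwise, the sorted strands pass straight through. Here we require the speeds to agree on each branch. This imposes $\Theta-2$ conditions.
\end{enumerate}
In both cases the speeds at the junction are the normal components of a single vector. So each remaining field can be written, linearly, as $X\cdot\nu+\phi$ with $X$ smooth and $\phi\in H^1_0(\Sigma)$. For geodesic networks, \eqref{eq:d2A} gives $\cQ(X,\phi)=Q_\Sigma(X\cdot\nu+\phi)$. Let $v_2$ be the number of junctions of the second kind. Then $\ind^*\ge I-(N-v_2)$ for $V_k$, and Theorem \ref{theo:main}(a) gives $I+v_2\le p$.

Each pair of distinct branches at an intersection point of the $\sigma_j$ produces a junction of the second kind for large $k$. These junctions are distinct, because each has only two branches. Hence $v_2\ge\sum_v\binom{\ord(v)}2$.
\end{proof}

\section{Open questions}\label{sec:open}

\begin{enumerate}
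\item \textbf{Weighted crossings.} Can the last sum in \eqref{eq:width} count a crossing of branches of multiplicities $m$ and $m'$ with weight $mm'$? Our variations move each junction as a single point, which costs $m+m'-2$ dimensions in the count above.
\item \textbf{Lower bounds at junctions.} Suppose that $n=2$ and that the limit has multiplicity one and only transverse double points. For which $W$ does equality hold in Theorem \ref{theo:main}(b)?
\item \textbf{Interaction at tangencies.} By Theorem \ref{theo:main}(c), touching sheets can lower the limiting eigenvalues. Which quadratic forms, supported on the touching set, describe this effect?
\end{enumerate}

\appendix
\section{Derivation of Lemma \ref{lemm:basic}}\label{app}

(i) The bounds on $u$ and its derivatives follow from the maximum principle and Schauder estimates. For $\xi$ we adapt \cite{HT}. Rescale the metric so that $\Delta u=W'(u)+k$, with $|k|\le C\eps$ and $|\nabla k|+|\Ric|\le C\eps^2$. Put
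\[
F(t)=W(t)+\Lambda\eps(2-t^2),\qquad P=\tfrac12|\nabla u|^2-F(u).
\]
At a positive maximum of $P$ we have $|\nabla u|^2\ge2W(u)+\Lambda\eps$ and $|\nabla^2u|^2\ge F'(u)^2$. Bochner's formula gives
\[
0\ge\Delta P\ge-F'(u)(2\Lambda\eps u+k)+2\Lambda\eps|\nabla u|^2-C\eps^2.
\]
Fix $\Lambda$ large, and then take $\eps$ small. If $|u|\ge\frac12$, the first term on the right is nonnegative and the second is at least $2\Lambda^2\eps^2$. If $|u|\le\frac12$, the first is at least $-C\eps$ and the second is at least $c\Lambda\eps$. Both cases are impossible, so $\xi\ge-2\Lambda$.

Next, test \eqref{eq:stress} on $B_r(x)$ with $\frac12\nabla\dist(\cdot,x)^2$. The $\mfh$ term is $O(r^n)$ after integration by parts. For $\mathcal E(r)=\int_{B_r(x)}e$ we get $r\mathcal E'\ge(n-1-Cr^2)\mathcal E-Cr^n$. This gives the density bound and then the monotonicity.

(ii) By the gradient and energy bounds, $\{|u|\le1-\beta\}$ is covered by $C\eps^{1-n}$ balls of radius $\eps$. The distance $d$ to this set therefore satisfies $|\{d\le R\eps\}|\le CR^n\eps$ for $R\ge1$. Off the set, Kato's inequality gives $\eps^2\Delta|\nabla u|\ge\frac\kappa2|\nabla u|-C\eps$. By comparison,
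\[
|\nabla u|\le C\eps^{-1}\exp(-cd/\eps)+C\eps.
\]
This proves the first two claims. It also shows that $\mu$ and $|\nabla u|$ have mass at most $C\exp(-cR/2)+C\eps$ on $\{d>R\eps\}$. On $\{d\le R\eps\}$, use Cauchy--Schwarz for the third claim and $\mu\le2W(u)/\eps+2|\xi|$ for the fourth. Then let $R\to\infty$.

(iii) We may take $F\in C^1$. Let $a_i(t)$ be the integral over $\{u=t\}$, and fix $\delta>0$. The set $\{|u|\le1-\delta\}$ has volume $O(\eps)$. Since $\xi\to0$ in $L^1$, after removing a subset of volume $o(\eps)$ all blow-ups at its points satisfy $|\nabla U|^2=2W(U)$ on $B_1$. Then $\int_0^U(2W)^{-1/2}$ is harmonic with unit gradient near the origin, hence affine. So at the remaining points, $\eps|\nabla u|=\sqrt{2W(u)}+o(1)$ and $\eps|\nabla\nu|=o(1)$.

Let $\gamma$ be $1$-Lipschitz and vanish outside $[-1+\delta,1-\delta]$. Integrate the divergence of
\[
\gamma(u)\,\eta(\eps|\nabla u|/c)\,F(x,\nu)\,\nu,
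\]
with $c=c(\delta)$ small. This divergence is $O(1/\eps)$ everywhere, and it equals $\gamma'(u)F|\nabla u|+o(1/\eps)$ at the remaining points. Thus $\int\gamma'a_i\,dt\to0$ uniformly in $\gamma$. So $a_i$ minus its mean tends to zero in $L^1(-1+\delta,1-\delta)$. By (ii), the values $|t|>1-\delta$ are negligible as $\delta\to0$. The mean is identified by $\int\sqrt{2W}a_i\,dt=\int F\,d\mu+o(1)$.

(iv) Otherwise, letting $R\to\infty$ and $c\to0$, we get a blow-up $U$ with $|U(0)|\le\frac12$ and $|\nabla U(0)|\le2c_0$, such that $\nabla\nu=0$ wherever $\nu\ne\pm Z$, for a constant vector $Z$. Then $\nabla\nu=0$ on all of $\{\nabla U\ne0\}$. Since
\[
\nabla\big(W(U)-\tfrac12|\nabla U|^2\big)=|\nabla U|^2\big((\divg\nu)\nu-\nabla_\nu\nu\big),
\]
the function $W(U)-\frac12|\nabla U|^2$ is constant. The density bound in (i) forces the constant to vanish. Hence $|\nabla U(0)|\ge3c_0$, a contradiction. \qed

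\end{document}
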